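\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fsX}{(\mathrm{fs}/X)}
\newcommand{\kfl}{\mathrm{kfl}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title[Traces and Kummer log flat cohomology]{Comparison of Kummer log flat cohomology with classical cohomology via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{log schemes, Kummer log flat topology, commutative group schemes, trace map}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's theorem that a smooth commutative group scheme has torsion higher direct images along the map from the Kummer log flat site to the classical flat site. The main step is a homotopy on the \v{C}ech complex of a Kummer cover, built from the trace of a finite free morphism. The proof applies to every commutative group scheme over every fs log scheme.
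\end{abstract}

\maketitle

\section*{Introduction}
This article gives a new proof of the torsion theorem of Zhao \cite[Thm. 1.1]{zha2}. Our notation follows that paper, and our reference for the Kummer log flat topology is \cite{kat}.

Let $X$ be an fs log scheme, and write $\fsX$ for the category of fs log schemes over it. The Kummer log flat topology on $\fsX$ is finer than the classical flat topology, so there is a map of sites
$$\varepsilon_{\mr{fl}}:\fsX_{\kfl}\to\fsX_{\mr{fl}}.$$
A commutative group scheme $G$ over the underlying scheme of $X$, given the inverse image log structure, represents a sheaf on both sites \cite[Thm. 3.1]{kat}.

\begin{thm}[Theorem \ref{main} below]\label{intro}
For every such $X$ and $G$ and every $i>0$, the sheaf $R^i\varepsilon_{\mr{fl}*}G$ is torsion.
\end{thm}

Zhao proves this when $G$ is smooth and $X$ is locally noetherian. His argument passes to a strictly henselian base and moves the \v{C}ech cohomology of the standard Kummer covers to the closed point, using the key lemma of \cite{zha1}. There it is identified with Hochschild cohomology, following Kato, and the parts prime to and divisible by the residue characteristic are bounded by two different methods. An induction concludes the argument. It starts from the computation of $R^1\varepsilon_{\mr{fl}*}G$ in \cite{kat,zha1}, and it uses the comparison of flat and \'etale cohomology for smooth groups.

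We keep the outline of that induction: a class is made trivial on a classical flat cover of a standard Kummer cover, and a \v{C}ech spectral sequence is applied. All the other ingredients just listed are replaced by one observation. A standard Kummer cover $V\to U$ need not be flat as a map of schemes, but the projection $V\times_UV\to V$ is finite and free, say of rank $d$. The traces of this projection and of its base changes form a homotopy, which shows that $d$ kills the \v{C}ech cohomology of $G$ in positive degrees. The same homotopy handles classical finite flat covers, and this is why no hypothesis on $G$ is needed.

The trace is Deligne's \cite[Exp. XVII, \S 6.3]{sga4}; see also \cite[\S 2]{koi}. We include its short construction. The homotopy imitates the classical averaging proof that the cohomology of a finite group is killed by its order, a fact applied in \cite{zha1} to the Kummer \'etale topology. A related use of norms, for classes killed by finite covers of a normal scheme, appears in \cite[\S 6]{bha}.

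The whole proof is in Section \ref{sec1}, and Section \ref{sec2} contains two illustrations. The explicit formulas for $R^2\varepsilon_{\mr{fl}*}G$ in \cite[\S 2]{zha2} are separate results, which we do not reprove.

\section{Torsion of the higher direct images}\label{sec1}
Fix an fs log scheme $X$ and a commutative group scheme $G$ over its underlying scheme. The group $G(U)$ depends only on the scheme underlying $U\in\fsX$. The words ``affine'' and ``finite'' refer to underlying schemes. Fiber products of log schemes are taken in the fs category; recall that a base change of a strict morphism is strict and is computed on underlying schemes. Geometric points have values in algebraically closed fields, and \'etale neighborhoods carry the inverse image log structure.

For $U\in\fsX$, let $\cH^i_U$ be the sheaf on the small classical \'etale site of $U$ associated to $U'\mapsto H^i_{\kfl}(U',G)$. Its stalk at a geometric point $u$ is
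$$\cH^i_{U,u}=\varinjlim_{U'}H^i_{\kfl}(U',G),$$
where $U'$ runs over the affine \'etale neighborhoods of $u$.

\begin{thm}\label{main}
Let $i>0$. For every $U\in\fsX$ and every geometric point $u$ of $U$, the group $\cH^i_{U,u}$ is torsion. Consequently $R^i\varepsilon_{\mr{fl}*}G$ is a torsion sheaf.
\end{thm}

We call $\Spec B\to\Spec A$ \textbf{free of rank $d$} if $B\cong A^d$ as an $A$-module. Apart from general sheaf theory, we use the following four standard facts.

\begin{enumerate}[(A)]
\item \emph{Kummer covers.} The members of a Kummer log flat cover are open maps \cite[Prop. 2.5]{kat}, and a strict Kummer log flat cover is the same as a classical fppf cover \cite[end of \S 1]{kat}. Let $U$ have an fs chart $P\to M_U$. For a Kummer homomorphism $P\to Q$ of fs monoids, $U_Q:=U\times_{\Spec\Z[P]}\Spec\Z[Q]$, with the log structure given by $Q$, is a finite Kummer log flat cover of $U$, and
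$$U_Q\times_UU_Q\cong U_Q\times_{\Spec\Z}\Spec\Z[Q^{\mr{gp}}/P^{\mr{gp}}]$$
over $U_Q$, the last factor having the trivial log structure \cite[proof of Prop. 2.5]{kat}. If $T\to U$ is Kummer and $T$ is quasi-compact, then $T\times_UU_Q\to U_Q$ is strict for some such $Q$ \cite[Prop. 2.7 (2)]{kat}.

\item \emph{Classical flat covers.} Let $T\to S$ be an fppf cover of schemes and $s$ a geometric point of $S$. There are an affine \'etale neighborhood $S'$ of $s$, a morphism $W\to S'$ which is free of finite positive rank, and an $S$-morphism $W\to T$. (By \cite[17.16.2]{ega} one may take $T\to S$ locally quasi-finite. By \cite[18.12.1]{ega}, for some $S'$ an open subscheme $W$ of $T\times_SS'$ meeting the fiber over $s$ is finite over $S'$. It is then locally free over $S'$, and one shrinks $S'$.)

\item \emph{Finite morphisms.} If $f:V\to U$ is a finite morphism of schemes, $F$ an \'etale sheaf on $V$, and $u$ a geometric point of $U$, then $(f_*F)_u=\prod_vF_v$, where $v$ runs over the finitely many lifts of $u$ to $V$ \cite[Exp. VIII, Prop. 5.5]{sga4}.

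\item \emph{Quotients.} If a finite group $\Gamma$ acts on a ring $C$, then every $\Gamma$-invariant morphism from $\Spec C$ to a scheme factors uniquely through $\Spec C^\Gamma$ \cite[Exp. V, Prop. 1.1]{sga1}.
\end{enumerate}

We begin with the trace.

\begin{lem}[Deligne]\label{trace}
Let $q:T\to S$ be a morphism of affine schemes over the underlying scheme of $X$ which is free of rank $d\geq1$. To each such $q$ one can attach a homomorphism $\Tr_q:G(T)\to G(S)$, in such a way that
\begin{enumerate}[(1)]
\item $\Tr_q\circ q^*$ is multiplication by $d$;
\item $\Tr_q$ commutes with base change along any $S'\to S$ with $S'$ affine.
\end{enumerate}
\end{lem}
\begin{proof}
Write $S=\Spec A$ and $T=\Spec B$. Let $D$ be the ring of invariants of the symmetric group $\mathfrak{S}_d$ in $B^{\otimes d}$, the tensor power being over $A$. The operator $\alpha=\sum_{\sigma}\mr{sgn}(\sigma)\sigma$ on $B^{\otimes d}$ is $D$-linear. Choose a basis $e_1,\dots,e_d$ of $B$, and put $\omega=\alpha(e_1\otimes\cdots\otimes e_d)$. Then $\alpha(e_{j_1}\otimes\cdots\otimes e_{j_d})$ is $0$ if two indices agree, and is $\pm\omega$ otherwise. So the image of $\alpha$ is a $D$-module which is free over $A$ with basis $\omega$. The rule $x\omega=\nu(x)\omega$ therefore defines an $A$-algebra map $\nu:D\to A$, independent of the chosen basis.

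Put $T^d=\Spec B^{\otimes d}$. Using the commutativity of $G$ and (D), define $\Tr_q$ as the composite
$$G(T)\xrightarrow{\ \sum_j\mr{pr}_j^*\ }G(T^d)^{\mathfrak{S}_d}=G(\Spec D)\xrightarrow{\ \nu^*\ }G(S).$$
For $g\in G(S)$, the first arrow takes $q^*g$ to the pullback of $d\cdot g$. Since $\nu$ is an $A$-algebra map, (1) follows. Under a base change $A\to A'$, the element $\omega$ goes to its analogue $\omega'$, so the natural map $D\to D'$ is compatible with $\nu$ and $\nu'$. Hence each step of the composite commutes with pullback, which gives (2).
\end{proof}

We say that a finite Kummer log flat cover $V\to U$ of affine objects of $\fsX$ is a \textbf{good cover of rank $d$} if the second projection $V\times_UV\to V$ is strict and free of rank $d\geq1$. This property is preserved by strict base change to an affine $U'$. Over an affine $U$ we need two kinds of good covers: the covers $U_Q\to U$ of (A), whose rank is the order of the finite group $Q^{\mr{gp}}/P^{\mr{gp}}$, and the strict morphisms which are free of finite positive rank.

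Let $V_a$ denote the $(a+1)$-fold fiber product of $V$ over $U$. For $0\leq j\leq a+1$, let $\partial_j:V_{a+1}\to V_a$ omit the factor with index $j$. The \v{C}ech complex of $G$ is $G(V_\bullet)$, with differential $\delta=\sum_j(-1)^j\partial_j^*$.

\begin{lem}\label{cech}
If $V\to U$ is a good cover of rank $d$, then $d$ kills $\check{H}^a_{\kfl}(V/U,G)$ for all $a\geq1$.
\end{lem}
\begin{proof}
For each $a\geq0$, the map $\partial_0:V_{a+1}\to V_a$ is a base change of the second projection $V\times_UV\to V$. So it is strict and free of rank $d$, and it has a trace $t:G(V_{a+1})\to G(V_a)$. For $a\geq1$ and $0\leq j\leq a$, the square
$$\begin{CD}
V_{a+1} @>{\partial_{j+1}}>> V_a\\
@V{\partial_0}VV @VV{\partial_0}V\\
V_a @>{\partial_j}>> V_{a-1}
\end{CD}$$
is cartesian. It remains so on underlying schemes, because its vertical arrows are strict. Lemma \ref{trace} gives $t\partial_0^*=d$ and $t\partial_{j+1}^*=\partial_j^*t$. Taking the alternating sum, we obtain
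$$t\delta+\delta t=d\qquad\text{on $G(V_a)$ for $a\geq1$.}$$
Thus $d$ times any cocycle is a coboundary.
\end{proof}

The next lemma is the induction step: torsion can be tested on a good cover.

\begin{lem}\label{test}
Let $i\geq1$, and suppose that the stalks of $\cH^b_Y$ are torsion for all $Y\in\fsX$ and all $0<b<i$. Let $V\to U$ be a good cover, $u$ a geometric point of $U$, and $\gamma\in\cH^i_{U,u}$. If the image of $\gamma$ in $\cH^i_{V,v}$ is torsion for each lift $v$ of $u$, then $\gamma$ is torsion.
\end{lem}
\begin{proof}
Take the filtered colimit of the \v{C}ech-to-derived functor spectral sequences of the covers $V\times_UU'\to U'$, over the affine \'etale neighborhoods $U'$ of $u$. The result is a first quadrant spectral sequence
$$E_1^{a,b}=\varinjlim_{U'}H^b_{\kfl}(V_a\times_UU',G)\Longrightarrow\cH^{a+b}_{U,u}.$$
Let $I^\bullet$ be an injective resolution of $G$ on $\fsX_{\kfl}$. Since $V_a\to U$ is finite, (C) applies to the restrictions of the sheaves $I^n$ to the small \'etale site of $V_a$. It identifies the complex $\varinjlim_{U'}I^\bullet(V_a\times_UU')$ with the product of the stalks of $I^\bullet$ at the finitely many lifts $w$ of $u$ to $V_a$. Taking cohomology, we get
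$$E_1^{a,b}=\prod_w\cH^b_{V_a,w}.$$
So $E_1^{a,b}$ is torsion for $0<b<i$, by hypothesis. Also $E_2^{i,0}$ is torsion, by Lemma \ref{cech}. The kernel of the restriction map
$$\cH^i_{U,u}\to E_1^{0,i}=\prod_v\cH^i_{V,v}$$
has a finite filtration with graded pieces $E_\infty^{i-b,b}$ for $0\leq b<i$, and is therefore torsion. The product is finite, so some positive multiple of $\gamma$ lies in this kernel.
\end{proof}

It remains to apply Lemma \ref{test} to each of our two kinds of good covers.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $i\geq1$, so that the first hypothesis of Lemma \ref{test} holds; for $i=1$ it is empty. Consider an element of $\cH^i_{U,u}$. After replacing $U$ by an \'etale neighborhood of $u$, we may assume that $U$ is affine with an fs chart $P\to M_U$, and that the element is the germ of a class $\gamma\in H^i_{\kfl}(U,G)$.

Since $i>0$, the class $\gamma$ vanishes on a Kummer log flat cover of $U$, whose members we may take to be affine. Their images are open, so finitely many of them suffice. Let $T$ be the disjoint union of these. By (A) there is a good cover $V=U_Q\to U$ such that $T\times_UV\to V$ is strict. Thus $\gamma|_V$ vanishes on a classical fppf cover of $V$.

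Let $v$ be a lift of $u$ to $V$. By (B) there are an affine \'etale neighborhood $V'$ of $v$ and a strict morphism $W\to V'$, free of finite positive rank, with $\gamma|_W=0$. Lemma \ref{test} for the good cover $W\to V'$ shows that the germ of $\gamma$ in $\cH^i_{V',v}=\cH^i_{V,v}$ is torsion. This holds for every $v$, so Lemma \ref{test} for the good cover $V\to U$ shows that the germ of $\gamma$ at $u$ is torsion. The induction is complete.

We have shown that every section of the presheaf $U\mapsto H^i_{\kfl}(U,G)$ on $\fsX$ is killed by a positive integer locally for the classical \'etale topology. Its sheafification for the classical flat topology, which is $R^i\varepsilon_{\mr{fl}*}G$, is therefore torsion.
\end{proof}

\section{Examples}\label{sec2}
\subsection{Standard Kummer covers}
Suppose that $X$ is affine and has an fs chart $P\to M_X$ with $P^{\mr{gp}}\cong\Z^r$. Let $X_n\to X$ be the cover attached to multiplication by $n$ on $P$. It is good of rank $n^r$, so Lemma \ref{cech} gives
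$$n^r\cdot\check{H}^a_{\kfl}(X_n/X,G)=0\qquad\text{for all $a\geq1$.}$$
This strengthens \cite[Cor. 1.8]{zha2}, with a bound independent of $a$ and of $G$.

The map $X_n\to X$ itself is in general not one to which Lemma \ref{trace} applies. Take $P=\{(a,b)\in\N^2\mid a+b\text{ is even}\}$, a field $k$, and
$$X=\Spec k[P]=\Spec k[x,y,z]/(xy-z^2).$$
Then $X_2\to X$ has generic degree $4$. Its fiber over the origin is the spectrum of $k[x,y,z]/(x^2,y^2,z^2,xy)$, which has length $6$, so the map is not flat. The projection $X_2\times_XX_2\to X_2$ is nevertheless free of rank $4$.

\subsection{Quasi-compact bases}
Since Theorem \ref{main} holds locally for the \'etale topology, it compares Kummer log flat cohomology directly with classical \'etale cohomology.

\begin{prop}
If the underlying scheme of $X$ is quasi-compact and quasi-separated, then the canonical map
$$H^i_{\et}(X,G)\otimes_{\Z}\Q\to H^i_{\kfl}(X,G)\otimes_{\Z}\Q$$
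is an isomorphism for every commutative group scheme $G$ and every $i\geq0$.
\end{prop}
\begin{proof}
For $b>0$ we have $\cH^b_X=\varinjlim_n\cH^b_X[n]$ by Theorem \ref{main}. The \'etale cohomology of $X$ commutes with filtered colimits \cite[Exp. VII, Prop. 3.3]{sga4}, so $H^a_{\et}(X,\cH^b_X)$ is torsion for $b>0$. After tensoring with $\Q$, the Leray spectral sequence $H^a_{\et}(X,\cH^b_X)\Rightarrow H^{a+b}_{\kfl}(X,G)$ is thus concentrated in the row $b=0$.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[Bha]{bha}
B. Bhatt, \emph{Annihilating the cohomology of group schemes}, arXiv:1109.2383.

\bibitem[EGA]{ega}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Kat]{kat}
K. Kato, \emph{Logarithmic structures of Fontaine--Illusie. II. Logarithmic flat topology}, Tokyo J. Math. \textbf{44} (2021), 125--155; arXiv:1905.10678.

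\bibitem[Koi]{koi}
J. Koizumi, \emph{Transfers on commutative group schemes}, arXiv:2112.09846.

\bibitem[SGA1]{sga1}
A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA4]{sga4}
M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973. Expos\'e XVII is by P. Deligne.

\bibitem[Zha1]{zha1}
H. Zhao, \emph{Comparison of Kummer logarithmic topologies with classical topologies}, J. Inst. Math. Jussieu, published online 2021; arXiv:1909.01042.

\bibitem[Zha2]{zha2}
H. Zhao, \emph{Comparison of Kummer logarithmic topologies with classical topologies II}, arXiv:2108.03540.

\end{thebibliography}

\end{document}
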